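# Flux Saturation and an Exact Precursor Law in a Solid-on-Solid Model of Droplet Spreading

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the modified solid-on-solid (SOS) model of Venäläinen, Ala-Nissila and Kaski by rigorous methods. At infinite temperature we derive its hydrodynamic equation for slopes of order one, in every substrate dimension. It is a nonlinear diffusion equation whose flux saturates on steep slopes. In one dimension the flux at slope $p$ is exactly $p/(1+|p|)$. On a two-dimensional substrate, a tall $L\times L\times H$ droplet keeps its footprint and drains linearly until the time $HL/4$. It feeds a film whose profile we obtain in closed form. While the droplet drains, the radius of every molecular layer grows as $t^{1/2}$, with an explicit amplitude and no logarithmic correction. The collapse time remains of order $HL$ at every positive temperature.

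## 1 Introduction

A nonvolatile droplet that wets a solid is preceded by a film of molecular thickness, whose radius grows roughly as $t^{1/2}$ [1,2]. Venäläinen, Ala-Nissila and Kaski [3] proposed a modified SOS model of this process, in which matter moves only towards lower columns. Their simulations gave layered profiles at low temperature and a precursor exponent close to $1/2$. At infinite temperature they found a non-Gaussian centre with Gaussian tails. They derived no equation for the shape and no amplitude for the growth law.

Most later lattice theories replace the droplet by a reservoir. Burlatsky *et al.* [4] obtained the $t^{1/2}$ law for a straight front in a mean-field approximation, and simulations of a two-layer lattice gas agree [5]. For a round droplet this approach predicts $(t/\ln t)^{1/2}$, as does the stratified model of de Gennes and Cazabat when the precursor outruns the other layers [6,7]. Recent simulations with a circular reservoir give exponents between $1/3$ and $1/2$ [8].

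On the mathematical side, Gravner and Quastel [9] derived a Stefan problem for particles injected at prescribed sources. Funaki and Spohn [10] used an $L^2$ coupling for reversible interfaces with known Gibbs states. Evans and Rezakhanlou [11] obtained the continuum limit of a stochastic sandpile, and Cardaliaguet, Dirr and Souganidis [12] homogenized strongly monotone equations with noise. We borrow the general idea of an $L^2$ comparison from these works. Their theorems do not cover the model of Ref. [3], which is irreversible, has a bounded current, and has no known stationary states at nonzero slope.

Here we treat that model with no reservoir and no closure approximation. Theorem 1 gives its hydrodynamic equation. Theorem 2 replaces the fitted precursor exponent by an exact law for every layer. Both concern infinite temperature, the first case simulated in Ref. [3]. At finite temperature we prove only the collapse estimate of Proposition 3, and we make no claim about layering there.

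## 2 The Modified Solid-on-Solid Model at Finite Slopes

### 2.1 Definition of the Model

In Ref. [3] a column may pass one particle to a strictly lower neighbour. The move is accepted with a Metropolis probability, which equals one at infinite temperature ($A=B=\tau=0$ in the notation used there). We let every ordered pair of neighbours attempt a move at rate one.

For a bond $b=(x,x+e_i)$ of $\mathbb Z^d$, put
$$g_b=\nabla_bh=h(x+e_i)-h(x),\qquad c(g)=\max\{-1,\min\{1,g\}\},\qquad D(g)=(|g|-1)_+ .$$
Each bond carries an independent Poisson clock of rate one. When it rings,
$$h(x)\to h(x)+c(g_b),\qquad h(x+e_i)\to h(x+e_i)-c(g_b).\tag{1}$$
For integer heights this is the infinite-temperature model. We also use (1) for real heights, as a tool.

The lattice divergence is defined by $\langle f,\operatorname{div}z\rangle=-\sum_bz_b\nabla_bf$, so the drift of $h$ is $\operatorname{div}c$. Note that
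$$D=|g-c|=c\,(g-c).$$
Thus a ring lowers $\frac12\sum h^2$ by $D$. If $|g|\le1$, it simply exchanges the two heights.

**Lemma 1.** Let $h,h'$ use the same clocks, and put $w=h-h'$. A ring replaces the two values of $w$ on its bond by values that lie between them and have the same sum. Hence $\sum_x\phi(w(x))$ is nonincreasing for convex $\phi$, and so is every $\ell^q$ norm of $w$.

*Proof.* The amount of $w$ transferred is $\delta=c(g)-c(g')$. Since $c$ is nondecreasing and 1-Lipschitz, $\delta$ lies between $0$ and $\nabla_bw$. ∎

The dynamics is also local. The expected number of $n$-step paths to a given site whose bonds ring in order during $[0,S]$ is $(2dS)^n/n!$. So the heights at $x$ and its neighbours during $[0,S]$ depend only on the data within a random distance that has finite moments. By Lemma 1, their sensitivity is at most the largest change in the initial heights within that distance.

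In this section the substrate is a torus of side $N$. We allow tilted surfaces $h(x)=p\cdot x+\chi(x)$, with $\chi$ and the clocks $N$-periodic. The locality bounds are uniform in $N$.

**Lemma 2.** For any deterministic initial surface,
$$N^{-d}\sum_x\operatorname{Var}h_S(x)\le2dS.$$
If the initial surface is a plane, then $\operatorname{Var}\sum_{x\in Q}h_S(x)\le2dS|Q|$ for every set $Q$ of sites.

*Proof.* The Poincaré inequality for Poisson processes [13, Theorem 18.7] bounds a variance by the mean square effect of one extra ring, summed over bonds and integrated over time. By Lemma 1, an extra ring changes $h_S$ by a function $\eta$ with $\sum\eta=0$, $\|\eta\|_1\le2$ and $\|\eta\|_2^2\le2$. There are $dN^d$ bonds, which gives the first bound.

For the second, use $(\sum_Q\eta)^2\le\sum_Q|\eta|$ and sum over the $N^d$ translates of $Q$. All translates have the same variance. ∎

### 2.2 Results for the Hydrodynamic Limit

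A graph $a\subset\mathbb R^d\times\mathbb R^d$ is *monotone* if $(p-p')\cdot(j-j')\ge0$ whenever $j\in a(p)$ and $j'\in a(p')$. By Minty's theorem it is maximal exactly when $I+a$ is onto. A maximal monotone graph with bounded range is defined at every $p$ and is single-valued for almost every $p$ [14].

Consider, on the unit torus,
$$\partial_tu=\nabla\cdot J,\qquad J\in a(\nabla u)\ \text{ a.e.}\tag{2}$$
For smooth initial data, a solution means a distributional solution in $C([0,\infty);L^2)$ with bounded $\nabla u$ and $J$. Monotonicity makes the $L^2$ distance between two solutions nonincreasing. Solutions are therefore unique, and they extend by continuity to $L^2$ data.

**Theorem 1.** For each $d\ge1$ there is a maximal monotone graph $a$ with the following properties.

(i) If $j\in a(p)$, then $|j|_\infty\le1$ and $|p-j|_1\le p\cdot j$.

(ii) For $d=1$, $a(p)=p/(1+|p|)$.

(iii) Put $u^N(t,y)=N^{-1}h_{N^2t}(\lfloor Ny\rfloor)$. Suppose that the initial surfaces are deterministic and $u^N(0)\to u_0$ in $L^2$. Then (2) has a solution $u$ with initial value $u_0$, and for every $t_0$,
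$$\sup_{t\le t_0}E\|u^N(t)-u(t)\|_{L^2}^2\to0 .$$

We first construct $a$ from tilted surfaces. Start from the plane $p\cdot x$. The field $\chi_t$ is then centred, and its law is translation invariant. Define
$$\sigma_t^2=E\chi_t(0)^2,\qquad a_{S,i}(p)=\frac1S\int_0^SE\,c\big(g_{(0,e_i)}(t)\big)\,dt .$$
By locality, $a_S$ is Lipschitz uniformly in $N$ and converges uniformly as $N\to\infty$. We write $a_S$ for the limit as well. The estimates below do not depend on $N$ once $N$ is large, so they pass to the limit.

**Lemma 3.** The map $a_S$ is monotone and obeys the bounds in (i). For $|p|,|p'|\le K$ and $S'\ge S\ge1$, with $C=C(d,K)$,
$$\sigma_S^2\le CS^{17/18},\tag{3}$$
$$(p'-p)\cdot\big(a_{S'}(p')-a_S(p)\big)\ge-C\big(S^{-1/36}+S/S'\big).\tag{4}$$

*Proof.* Couple surfaces of slopes $p$ and $p'$, with $w$ and $\delta$ as in Lemma 1. An index $i$ refers to the bond $(0,e_i)$. Rule (1) and translation invariance give
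$$\frac{d}{dt}\,\frac12E(\chi-\chi')^2=(p-p')\cdot E\delta-E\sum_i\delta_i(\nabla_iw-\delta_i).\tag{5}$$
The last sum is nonnegative, so integration shows that $a_S$ is monotone. Taking $h'=0$ gives
$$p\cdot a_S(p)=\frac{\sigma_S^2}{2S}+\frac1S\int_0^SE\sum_iD_i\,dt.\tag{6}$$
Since $Eg_i=p_i$ and $|g-c|=D$, this implies $|p-a_S|_1\le p\cdot a_S$. The bound $|a_S|_\infty\le1$ is immediate.

We turn to (3). Equations (5) and (6) give
$$\frac{d}{dt}\sigma_t^2\le C,\qquad \int_0^SE|\nabla\chi_t|\,dt\le CS .$$
If $\chi$ has the values $\alpha,\beta$ on a bond, a ring changes $\sum\chi^4$ by
$$4c(\alpha-\beta)(\alpha^2+\alpha\beta+\beta^2+c^2)+6c^2(\alpha^2+\beta^2)+2c^4 .$$
Here $c(\alpha-\beta)=c(p_i-g)\le K$, so the change is at most $C(1+\alpha^2+\beta^2)$. Hence $E\chi_t^4\le CS^2$ for $t\le S$.

Compare $\chi_t(0)$ with its average over a cube of side $R=\lceil S^{1/3}\rceil$. Lemma 2 yields
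$$E|\chi_t|\le CR\,E|\nabla\chi_t|+C(S/R^d)^{1/2}.$$
The time average of $E|\chi_t|$ over $[0,S]$ is thus at most $CS^{1/3}$. The inequality $\sigma_t^2\le(E|\chi_t|)^{2/3}(E\chi_t^4)^{1/3}$ then gives $\int_0^S\sigma_t^2\,dt\le CS^{17/9}$. Averaging $\sigma_S^2\le\sigma_t^2+C(S-t)$ over $t\in[S-S^{17/18},S]$ proves (3).

For (4), first let $S'=kS$. Run $h'$ from the plane of slope $p'$ throughout. Restart $h$ from the plane of slope $p$ at the beginning of each window of length $S$.

At the end of a window, $\chi$ is centred and independent of everything before that window. Conditioning on that past, Lemma 2 gives $E\chi\chi'\le(2dS)^{1/2}\sigma_S$. Integrating (5) over the window, we find
$$(p'-p)\cdot\Big(\int Ec'\,dt-Sa_S(p)\Big)\ge\frac12E\chi_{\rm end}'^{\,2}-\frac12E\chi_{\rm start}'^{\,2}-(2dS)^{1/2}\sigma_S .$$
Summing over the windows and using (3) proves (4) in this case. For general $S'$, take $k=\lfloor S'/S\rfloor$ and use $|a_{S'}-a_{kS}|_\infty\le2S/S'$. ∎

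*Proof of Theorem 1(i).* Let $\pi_S(y)$ be the solution of $p+a_S(p)=y$. By (4),
$$|\pi_S(y)-\pi_{S'}(y)|^2\le C(S^{-1/36}+S/S').$$
Hence $\pi_S(y)$ has a limit $\pi(y)$ as $S\to\infty$. Define
$$a=\{(\pi(y),\,y-\pi(y)):y\in\mathbb R^d\}.$$
Every point of $a$ is a limit of points $(p_S,a_S(p_S))$. So $a$ is monotone and obeys (i). It is maximal because $I+a$ is onto. ∎

*Proof of Theorem 1(ii).* By symmetry, take $p\ge0$. We claim that the dynamics preserves the property
$$h(y)\ge h(x)-1\quad\text{for all }x<y .$$
At a ring, the two new heights lie between the old ones. Their inequalities with all other sites therefore persist. On the bond itself we have $g\ge-1$ before the ring. The new gradient is $-g$ if $|g|\le1$, and $g-2$ if $g>1$. Both are at least $-1$, which proves the claim.

The initial plane has this property, so $g-c=D$ at all times. Equation (6) becomes
$$p-a_S=p\,a_S-\frac{\sigma_S^2}{2S}.$$
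By (3), $a_S(p)\to p/(1+p)$ locally uniformly. ∎

*Proof of Theorem 1(iii).* By Lemma 1 it suffices to treat smooth $u_0$ and $h_0(x)=Nu_0(x/N)$. Put $K=\max|\nabla u_0|$. Below, $C$ depends only on $d$, $u_0$ and $t_0$. The symbols $o(1)$ and $O(\cdot)$ refer to $N\to\infty$ at fixed $S$.

Mollify $a_S$ and add a small multiple of the identity. This gives a smooth, uniformly monotone field $\tilde a_S$ with bounded derivatives, within $S^{-2}$ of $a_S$ on $|p|\le K$. The uniformly parabolic problem
$$\partial_tU_S=\nabla\cdot\tilde a_S(\nabla U_S),\qquad U_S(0)=u_0,$$
has a smooth solution [15]. The maximum principle gives $|\nabla U_S|\le K$.

Set $V_n(x)=NU_S(nS/N^2,x/N)$. Let $\tilde h$ be the result of evolving $V_n$ with the clocks of the interval $[nS,(n+1)S]$. Near $x$, the surface $V_n$ differs from its tangent plane by $O(|y-x|^2/N)$. By locality, the mean currents and variances of $\tilde h$ agree with those of that plane up to $o(1)$. Taylor expansion of $U_S$ therefore gives
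$$\tilde h-V_{n+1}=S\operatorname{div}e+\zeta+O(N^{-2}).\tag{7}$$
Here $e$ is deterministic, with $\|e\|_\infty\le S^{-2}+o(1)$. The field $\zeta=\tilde h-E\tilde h$ is independent of the past, and $E\zeta(x)^2\le CS^{17/18}+o(1)$.

Put $Y_n=h_{nS}-V_n$. Lemma 1 gives $\|h_{(n+1)S}-\tilde h\|_2\le\|Y_n\|_2$, and hence
$$\|Y_{n+1}\|_2^2\le\|Y_n\|_2^2+2\langle Y_{n+1},\tilde h-V_{n+1}\rangle .$$
Take expectations, sum over at most $t_0N^2/S$ windows, and divide by $N^{d+2}$. The three terms of (7) contribute as follows.

- *The term $\zeta$.* Conditioning on the past and using Lemma 2 gives $E\langle Y_{n+1},\zeta\rangle\le N^d(CS^{35/36}+o(1))$. The total is at most $CS^{-1/36}+o(1)$.
- *The term $e$.* We have $\int_0^\infty E\sum_bD_b\,dt\le\frac12\|h_0\|_2^2\le CN^{d+2}$ and $|g|\le1+D$. A gradient changes by at most $CS$ in mean during a window. Thus $\sum_nS\,E\|\nabla Y_{n+1}\|_1\le CSN^{d+2}$. After summation by parts, the total is at most $C/S+o(1)$.
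- *The remainder.* Since $\|Y_n\|_\infty\le CN$, it contributes $o(1)$.

Changes of height within one window are negligible on the scale $N$. We conclude that
$$\limsup_{N\to\infty}\ \sup_{t\le t_0}E\|u^N(t)-U_S(t)\|_{L^2}^2\le CS^{-1/36}.$$
Consequently $U_S$ is Cauchy in $C([0,t_0];L^2)$ as $S\to\infty$, and $u^N$ converges to its limit $u$.

It remains to identify $u$. Along a subsequence, $\nabla U_S\rightharpoonup\nabla u$ and $J_S:=\tilde a_S(\nabla U_S)\rightharpoonup J$, so $\partial_tu=\nabla\cdot J$. For a test function $\phi\ge0$ supported in $0<t<t_0$,
$$\iint\phi\,J_S\cdot\nabla U_S=\iint\Big(\frac12U_S^2\,\partial_t\phi-U_SJ_S\cdot\nabla\phi\Big)\longrightarrow\iint\phi\,J\cdot\nabla u .$$
Given $j\in a(p)$, choose $(p_S,a_S(p_S))\to(p,j)$. We may now pass to the limit in
$$\iint\phi\,\big(a_S(\nabla U_S)-a_S(p_S)\big)\cdot(\nabla U_S-p_S)\ge0 .$$
This gives $(J-j)\cdot(\nabla u-p)\ge0$ almost everywhere, simultaneously for a countable dense subset of $a$. Maximality implies $J\in a(\nabla u)$. ∎

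## 3 Spreading of a Tall Droplet

### 3.1 Definition of the Problem

The substrate is now $\mathbb Z^2$. As in Ref. [3], the droplet starts as a block $h_0=H\mathbf 1_\Lambda$, where $\Lambda$ is an $L\times L$ square. Define
$$t_*=\frac{HL}{4},\qquad \bar t=\min(t,t_*),\qquad v_t=\Big(H-\frac{4t}{L}\Big)_+\mathbf 1_\Lambda,\qquad w_t=h_t-v_t .$$
The *film* is $f_t=h_t\mathbf 1_{\Lambda^c}$. The area of the $k$th layer is
$$\Sigma_k(t)=\#\{x:h_t(x)\ge k\}.$$
A bond is *exterior* if neither end lies in $\Lambda$. It is a *boundary* bond if exactly one end does. We write $E_1(\xi)=\int_\xi^\infty e^{-s}\,ds/s$.

### 3.2 Results

**Theorem 2.** (a) There is an absolute constant $C$ such that, for all $L$, $H$ and $t$,
$$E\|h_t-v_t\|_2^2\le C\big(L^2\bar t+(L\bar t)^{4/3}\big).$$

(b) Fix $L$, and let $t,H\to\infty$ with $t_*/t\to\theta\in(0,\infty]$. Put
$$\rho(y)=\frac L\pi\Big[E_1\Big(\frac{|y|^2}{4}\Big)-\mathbf 1_{\theta<1}\,E_1\Big(\frac{|y|^2}{4(1-\theta)}\Big)\Big].\tag{8}$$
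For every smooth compactly supported $G$ and every $k\ge1$, the following limits hold in $L^1(P)$:
$$\frac1t\sum_xG\Big(\frac{x}{\sqrt t}\Big)f_t(x)\to\int G\rho\,dy,\qquad \frac{\Sigma_k(t)}t\to\int\min\{1,(\rho-k+1)_+\}\,dy .$$
In particular, if $\theta\ge1$, then
$$\frac{\Sigma_k(t)}{t}\to4L\big(e^{-\xi_k}-e^{-\xi_{k-1}}\big),\qquad\text{where } E_1(\xi_k)=\frac{\pi k}L,\quad\xi_0=\infty .\tag{9}$$

Relative to $\|h_0\|_2^2$, the error in (a) is $O((L/H)^{2/3})$ for $H\ge L$. A tall droplet thus stays in place and loses height at the speed $4/L$.

*Proof of (a).* We use a lattice version of the vector fields that calibrate solutions of total variation flow [16]. Centre the lattice so that the unit cells of $\Lambda$ fill the square $|y|_\infty\le L/2$. For $R\ge L$, define
$$F(y)=\begin{cases}2y/L,&|y|_\infty\le L/2,\\[1mm]\dfrac{Ly}{2|y|_\infty^2}\,\dfrac{(R^2-|y|_\infty^2)_+}{R^2-L^2/4},&|y|_\infty>L/2.\end{cases}$$
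This field is Lipschitz. Its divergence is $4/L$ in the square, $-L/(R^2-L^2/4)$ for $L/2<|y|_\infty<R$, and zero beyond.

Let $z_b$ be minus the flux of $F$, in the direction of $b$, through the side separating the two cells of $b$. Then
$$\operatorname{div}z=-\frac4L\mathbf 1_\Lambda+\gamma,\qquad0\le\gamma\le\frac{4L}{3R^2}\mathbf 1_{\Lambda^c},\qquad\|z\|_\infty\le1,\qquad\|z\|_1\le CLR .$$
On boundary bonds, $z_b=\nabla_b\mathbf 1_\Lambda$. On exterior bonds, $|z_b|\le\kappa_L<1$ uniformly in $R$. Indeed, outside the square $|F|_\infty\le L/(2|y|_\infty)$, and the midpoint of the separating side has $|y|_\infty\ge(L+1)/2$.

For $s<t_*$ we have $\dot v=\operatorname{div}z-\gamma$. Therefore
$$\frac d{ds}\frac12E\|w\|_2^2=E\Big[\sum_b\big(-D_b+z_bg_b+(c_b-z_b)\nabla_bv\big)+\langle\gamma,f\rangle\Big].$$
Here $z_b\nabla_bv=|\nabla_bv|\ge c_b\nabla_bv$, and $z_bg_b\le|z_b|(1+D_b)$. Also $E\|f_s\|_1\le4Ls$, because there are $4L$ boundary bonds. After $t_*$ we have $w=h$, and the derivative is simply $-E\sum D_b$. Integration gives
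$$\frac12E\|w_t\|_2^2+\int_0^tE\sum_b(1-|z_b|)D_b\,ds\le C\Big(LR\,\bar t+\frac{L^2\bar t^{\,2}}{R^2}\Big).\tag{10}$$
The choice $R=L+(L\bar t)^{1/3}$ proves (a). ∎

*Proof of (b).* Constants may now depend on $L$, $G$ and $k$. Take $R=L+t^{1/3}$. By (10),
$$\sup_{s\le3t}E\|w_s\|_2^2+\int_0^{3t}E\sum_{b\ \rm exterior}D_b\,ds\le Ct^{4/3}.\tag{11}$$

*Step 1: the current is nearly a gradient.* Put $\eta=c-\nabla f$. On exterior bonds $|\eta_b|=D_b$, and inside $\Lambda$ we have $|\eta_b|\le1$. On a boundary bond with outer end $x_b$, we have $|\eta_b|\le1+f(x_b)$.

Summation by parts in $\langle f,\operatorname{div}z\rangle$ gives
$$\sum_{b\ \rm boundary}f(x_b)=\langle\gamma,f\rangle+\sum_{b\ \rm exterior}z_bg_b\le\langle\gamma,f\rangle+\|z\|_1+\sum_{b\ \rm exterior}D_b .$$
Together with (11), this shows that
$$\int_0^{2t}E\|\eta_s\|_1\,ds\le Ct^{4/3}.\tag{12}$$

*Step 2: the profile.* Let $P_s=e^{s\Delta}$ be the lattice heat semigroup. We use the standard estimates
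$$\|P_s\operatorname{div}\eta\|_1\le\frac{C\|\eta\|_1}{\sqrt{1+s}},\qquad\|\Delta P_s\phi\|_1\le\frac{C\|\phi\|_1}{1+s}.$$
Let $M_b$ be the compensated transfer across $b$. These are orthogonal martingales with $d\langle M_b\rangle\le ds$. Since
$$\operatorname{div}c=\Delta w+\operatorname{div}\eta-\Delta(w\mathbf 1_\Lambda),$$
Duhamel's formula gives $f_s=\varrho_s+m_s+\mathcal E_s$, where
$$\varrho_s=\frac4L\int_0^{\bar s}P_{s-r}\mathbf 1_\Lambda\,dr,\qquad m_s=\int_0^sP_{s-r}\operatorname{div}dM_r,$$
$$\mathcal E_s=\int_0^sP_{s-r}\operatorname{div}\eta_r\,dr-w_s\mathbf 1_\Lambda-\int_0^s\Delta P_{s-r}(w_r\mathbf 1_\Lambda)\,dr .$$

The field $m_s$ is centred, and
$$E\langle\phi,m_s\rangle^2\le\int_0^s\|\nabla P_r\phi\|_2^2\,dr\le\frac12\|\phi\|_2^2.\tag{13}$$
By (11), the last two terms of $\mathcal E_s$ have mean $\ell^1$ norm $O(t^{2/3}\ln t)$ for $s\le2t$. Using (12) for the first term, we obtain
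$$E\big|\langle G(\cdot/\sqrt t),\mathcal E_t\rangle\big|\le Ct^{5/6},\qquad\int_0^{2t}E\|\mathcal E_s\|_1\,ds\le Ct^{11/6}.\tag{14}$$

By the local central limit theorem, $\varrho_{\lambda t}(\lfloor\sqrt t\,y\rfloor)$ converges in $L^1(dy)$, uniformly for $\lambda\in[0,2]$, to
$$\rho_\lambda(y)=4L\int_0^{\min(\lambda,\theta)}\frac{e^{-|y|^2/4(\lambda-r)}}{4\pi(\lambda-r)}\,dr .$$
At $\lambda=1$ this is (8). Equations (13) and (14) now prove the first limit in (b).

*Step 3: locally there are only two heights.* Tile the lattice with $\ell\times\ell$ blocks. Call a block disjoint from $\Lambda$ *bad* if two of its heights differ by at least 2.

Suppose a block is bad at time $s$, and join two such sites by a shortest path. Consider the event that during $[s,s+1]$ the bonds of this path ring once each, in order, and no other bond touching the block rings. Its probability is bounded below by a positive constant depending only on $\ell$.

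On this event, every ring with $D=0$ carries the first height one step along the path. Some ring, at the latest the last one, must therefore have $D\ge1$. By (11),
$$\int_0^{2t}E\,\#\{\text{bad blocks at time }s\}\,ds\le C_\ell\,t^{4/3}.$$

Put $W_k(s)=\sum_x\min(h_s(x),k)$, so that $\Sigma_k=W_k-W_{k-1}$. Let $\langle\cdot\rangle_\ell$ denote averaging over blocks. The function $\min(\cdot,k)$ is affine between consecutive integers. So replacing $h$ by $\langle f\rangle_\ell$ in $W_k$ changes only the contributions of bad blocks and of the boundedly many blocks that meet $\Lambda$. Hence
$$\int_0^{2t}E\Big|W_k(s)-\sum_x\min(\langle f_s\rangle_\ell(x),k)\Big|\,ds\le C_\ell\,t^{4/3}.\tag{15}$$

*Step 4: the layer areas.* By (13), $E|\langle m_s\rangle_\ell(x)|\le1/\ell$. We use this bound on the blocks within distance $K\sqrt t$ of the origin.

On the remaining blocks, $\varrho_s$ has mass at most $Ct/K^2$, by Chebyshev's inequality. The mean mass of $f_s$ there exceeds that of $\varrho_s$ by at most $E\|\mathcal E_s\|_1$, since $m_s$ is centred. With (14), this gives
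$$\limsup_{t\to\infty}\,t^{-2}\int_0^{2t}E\|\langle f_s-\varrho_s\rangle_\ell\|_1\,ds\le C\big(K^2/\ell+K^{-2}\big).$$
Combine this with (15), and let first $\ell$ and then $K$ tend to infinity. We obtain
$$\int_0^2E\Big|\frac{W_k(\lambda t)}t-\int\min(\rho_\lambda,k)\,dy\Big|\,d\lambda\to0 .$$

By Lemma 1 with $h'=0$, $W_k$ is nondecreasing along every trajectory. Thus $W_k(t)$ lies between its averages over $[(1-\epsilon)t,t]$ and $[t,(1+\epsilon)t]$. The limit is continuous in $\lambda$, so $W_k(t)/t\to\int\min(\rho,k)\,dy$ in $L^1(P)$. This proves the second limit in (b).

Finally, let $\theta\ge1$ and substitute $\xi=|y|^2/4$. Since $\int_\xi^\infty E_1=e^{-\xi}-\xi E_1(\xi)$,
$$\int\min(\rho,k)\,dy=4\pi\Big[k\xi_k+\frac L\pi\big(e^{-\xi_k}-\xi_kE_1(\xi_k)\big)\Big]=4Le^{-\xi_k}.$$
This gives (9). ∎

The time scale $HL$ survives at finite temperature. The transient energy change of Ref. [3] is bounded, so every allowed move has a rate in $[q,1]$, for some $q>0$ that depends on the temperature and couplings.

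**Proposition 3.** Suppose that the moves to strictly lower neighbours have arbitrary configuration-dependent rates in $[q,1]$. Let $t_c$ be the first time at which $\|h\|_2\le\frac12\|h_0\|_2$. There is an absolute constant $C$ such that, for $H\ge CL$,
$$HL/8\le Et_c\le CHL/q .$$

*Proof.* Let $\mathcal M=HL^2$ be the total mass. By the Cauchy–Schwarz inequality, at most $\mathcal M/2$ remains in $\Lambda$ at time $t_c$. Mass leaves $\Lambda$ at rate at most $4L$, which gives the lower bound.

For the upper bound, put $k=\mathcal M^{1/3}$. Apply the lattice Sobolev inequality $\|\phi\|_2\le C\|\nabla\phi\|_1$ to $\phi=(h-k)_+$. At most $4\mathcal M/k$ bonds touch $\{h>k\}$, and $\|\min(h,k)\|_2^2\le k\mathcal M$. Therefore
$$\|h\|_2\le C_0\Big(\sum_bD_b+\mathcal M^{2/3}\Big).$$
If $H/L$ is large enough, it follows that $\sum D_b\ge\|h\|_2/(2C_0)$ before $t_c$. A move across $b$ lowers $\|h\|_2$ by at least $D_b/\|h\|_2$. The drift of $\|h\|_2$ is thus at most $-q/(2C_0)$ before $t_c$. Optional stopping completes the proof. ∎

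## 4 Discussion of the Results and Comparison with Earlier Work

Theorem 1 shows why the droplet can be non-Gaussian even without interactions. For $j\in a(p)$, part (i) implies
$$|j-p|_1\le\frac{|p|^2}{1-|p|_\infty}\quad\text{if }|p|_\infty<1,\qquad\qquad|j_i-\operatorname{sgn}p_i|\le\frac d{|p_i|}\quad\text{if }p_i\ne0 .$$
Shallow parts of the droplet diffuse linearly, while steep parts carry a current that hardly depends on the slope. For $d\ge2$ we have no closed formula for $a$, and we have not excluded multiple values on a null set of slopes.

For $d=1$ the equation is $\partial_tu=u_{xx}/(1+|u_x|)^2$. Up to the unit of time, the same equation governs a zero-temperature Ising interface [17], although the microscopic dynamics there does not conserve volume.

Theorem 2 fixes the precursor law. Define the precursor radius by $\pi r(t)^2=\Sigma_1(t)$. For fixed $L$ and $1\ll t\le t_*$,
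$$r(t)\sim\Big(\frac{4L\,e^{-\xi_1}}{\pi}\,t\Big)^{1/2},\qquad E_1(\xi_1)=\frac\pi L .$$
The amplitude does not depend on $H$.

The absence of a logarithm distinguishes this result from the circular-droplet theories [6,7]. In two dimensions, a source that maintains a bounded density injects only of order $t/\ln t$ particles [18]. The tall droplet instead imposes a constant flux $4L$, and (8) is the classical heat profile for a point source of that strength.

The profile has Gaussian tails, since $E_1(\xi)\sim e^{-\xi}/\xi$, and a non-Gaussian centre. It becomes Gaussian as $t/t_*\to\infty$. This is the sequence of shapes reported in Ref. [3]. After the droplet has drained, $\rho(0)=(L/\pi)\ln[1/(1-\theta)]$. Layer $k+1$ therefore loses its macroscopic area at the time
$$\frac{t_*}{1-e^{-\pi k/L}} .$$
The limiting film has no terraces.

We do not attempt a numerical comparison with Ref. [3]. The droplets simulated there, with $L=11$ and $H\le41$, are not in the asymptotic regime. That work also measures the film through a connected cluster, whereas we use areas and thickness profiles.

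## 5 Summary and Conclusions

At infinite temperature, the modified SOS model obeys a flux-saturated diffusion equation, which is explicit in one dimension. On a two-dimensional substrate, saturation makes a tall droplet a source of constant flux. This determines its lifetime, the profile of its film, and the amplitude of the $t^{1/2}$ law for every molecular layer. The collapse time has the same order at every positive temperature. Extending the exact amplitudes to finite temperature would require a substitute for Lemma 1, which fails for the interacting rates.
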